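# Loss of Level Repulsion and Downward Drift of the Critical Disorder in a Generalized Aubry-André Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of the interacting generalized Aubry-André chain suggests that its critical disorder vanishes as the shape parameter $\alpha$ tends to one, and that it can decrease with the length $L$. We prove this behaviour in the regime where $(1-\alpha)L^2$ stays bounded, for any interaction and any potential strength $\lambda\gg1/L$. The many-body pair correlation is then asymptotically at least the Poisson one, and small gaps occur with a probability at least linear in their size. Wigner-Dyson statistics therefore fails, and the finite-size critical disorder is $O(1/L)$. The Thouless time is at least $(c\lambda d)^d$, up to a constant factor, with $d\sim\min\{L,(1-\alpha)^{-1/2}\}$. We also prove a sharp upper bound on the fidelity susceptibility that holds across the phase diagram. Finally, at fixed $\alpha<1$, full many-body localization cannot set in below $\lambda=(1+\alpha)t$. The collapse of the finite-size boundary thus does not describe the thermodynamic localization threshold.

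## I. Introduction

Localization, discovered by Anderson for random potentials [1], also occurs in quasi-periodic ones. The generalized Aubry-André (GAA) model has an exact single-particle mobility edge [2], and its interacting version is a standard setting for the study of many-body localization (MBL) [3].

Mal, Nandy and Sahoo [4] recently studied this chain for $L\le18$, using level statistics, the Thouless time and the adiabatic gauge potential (AGP). They found that the finite-size critical disorder $\lambda^*$ appears to vanish as $\alpha\to1$. They also found that raising $\alpha$ can push the Thouless time past the Heisenberg time, and that $\lambda^*$ decreases with $L$ at $\alpha=0.7$. The behaviour at large $L$ was left open. Earlier, Tu, Long and Das Sarma [5] had attributed the anomalous dynamics of the model to its deep wells, on numerical and perturbative grounds.

Rigorous work on MBL has mostly concerned strongly disordered random chains [6–8], and Poisson statistics has been proved for the quantum sun model [9]. For interacting quasi-periodic chains, Refs. [10,11] prove slow dynamics at strong potential. Their time scales do not grow with $L$, so at fixed $\lambda$ they do not reach the Heisenberg time. Large isolated fields are known to act as links whose strength is inversely proportional to the field [12,13], which is too weak an effect to control individual levels. We know of no theorem on the many-body level statistics of an interacting quasi-periodic chain at fixed couplings.

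We address three questions: (i) whether level repulsion survives as $\alpha\to1$; (ii) how the Thouless time and the AGP depend on $\alpha$; and (iii) what the drift of $\lambda^*$ says about MBL. The main result is Theorem 1, which answers the first. It needs no weak coupling, no assumption on level spacings, and no randomness other than the phase of the potential. No numerical results are reported.

## II. The model

We consider spinless fermions on an open chain of even length $L$,

$$H=\sum_{j=1}^{L}w_jn_j+\sum_{j=1}^{L-1}K_j,\qquad K_j=-t(c_j^\dagger c_{j+1}+\mathrm{h.c.})+Vn_jn_{j+1}.\tag{1}$$

The GAA potential is $2\lambda\cos(2\pi x_j)/[1-\alpha\cos(2\pi x_j)]$, where $x_j=qj+\phi/2\pi$ and $q=(\sqrt5-1)/2$. Adding the constant $2\lambda/\alpha$ turns it into

$$w_j=\frac{g}{\kappa^2+\sin^2\pi x_j},\qquad g=\frac{\lambda}{\alpha^2}\ge\lambda,\qquad \kappa^2=\frac{1-\alpha}{2\alpha}.\tag{2}$$

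We take $t,\lambda>0$, $0<\alpha\le1$ and any real $V$, and put $J=\max(t,|V|)=\|K_j\|$. At $\alpha=1$ we exclude the finitely many phases at which some $w_j$ is infinite.

Unless stated otherwise we work at half filling, with dimension $D=\binom{L}{L/2}$. The symbol $\mathbb E$ denotes the average over uniform $\phi$, and $\|x\|$ is the distance from a real number $x$ to the nearest integer.

## III. Analytical Approaches

We use two properties of the golden mean:

$$\|mq\|\ge\frac1{3m}\quad(m\ge1),\qquad \min_{1\le j\le L}\|x_j-x\|\le\frac3L\quad(x\in\mathbb R).\tag{3}$$

The second ensures that some site lies near the maximum of the potential. The first ensures that the sites around it do not. The occupation of such a peak is then conserved to high order.

**Lemma.** *Let $d\ge1$ be an integer with $\kappa\le1/(16d)$ and $\rho:=8gd/J>1$. Suppose $\|x_j\|\le1/(51d)$. Then there is a number-conserving orthogonal projector $P_j$, supported within distance $d$ of $j$, such that*

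$$\|P_j-n_j\|\le\frac1{2\rho},\qquad \|[H,P_j]\|\le\varepsilon:=2J\rho^{-d}.\tag{4}$$

*It is analytic in $\phi$, with $\|\partial_\phi P_j\|\le\sum_i|\partial_\phi w_i|/(16gd^2)$.*

The Lemma and Eq. (3) are proved in Appendix A. The Lemma is in the spirit of prethermal conservation laws [14]. What matters here is that $d$ can be proportional to $L$ while $\rho$ diverges. In that case $\varepsilon$ is far below the many-body level spacing.

## IV. Results and Discussion

### A. Adjacent gaps and pair correlation

Let $e_1\le\dots\le e_D$ be the eigenvalues of $h=H/(gL^2)$. Let $G(s)$ be the number of gaps $e_{n+1}-e_n$ smaller than $s/D$.

**Theorem 1.** *Let $L\to\infty$, with parameters that may depend on $L$ and satisfy*

$$\kappa L\le k_0,\qquad \lambda L/J\to\infty .\tag{5}$$

*Every such sequence has a subsequence along which the normalized density of states of $h$ converges in law to a random smooth density $p(e)$. This density is bounded by a constant depending only on $k_0$.*

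*(a) Along this subsequence, every continuous $f\ge0$ of compact support satisfies*

$$\liminf\ \mathbb E\,\frac1D\sum_{m\ne n}f\big(e_m,D(e_m-e_n)\big)\ \ge\ \mathbb E\iint f(e,s)\,p(e)^2\,de\,ds.\tag{6}$$

*(b) There are $c,s_0>0$, depending only on $k_0$, such that along the whole sequence*

$$\liminf\ \mathbb E\,G(s)/D\ \ge\ cs\qquad(0<s\le s_0).\tag{7}$$

Condition (5) includes $\alpha=1$ with any fixed $\lambda>0$ and $V$.

The right side of Eq. (6) is exactly the value for independent levels of density $p$. The pair correlation therefore has no hole at any energy or any separation on the scale of the level spacing. For the Gaussian orthogonal ensemble (GOE) with a bounded density, the left side of Eq. (7) would be $O(s^2)$. Part (b) thus excludes GOE statistics, and it shows that the excess of close pairs does not come only from a vanishing fraction of the levels.

The proof is in Appendix B. The tallest peaks split the spectrum into sectors. As $\phi$ varies, each sector moves at a nearly constant velocity, so levels of different sectors must cross. The rate of crossings and their duration can both be computed without knowing the spectrum inside any sector.

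The idea that superposed spectra lose their repulsion is classical [15], as is the use of a parameter average to obtain pair correlations [16]. Here the sectors are not independent, and the counting argument takes the place of that assumption.

### B. Thouless time

Let $S_j=2n_j-1$ and $\Phi_j(T)=D^{-1}\mathrm{Tr}[S_j(T)S_j]$. We define the Thouless time as a relaxation time,

$$t_{\rm Th}=\inf\{T\ge0:\ \Phi_j(T)\le\tfrac12\text{ for all }j\}.$$

Reference [4] extracts this scale from the spectral form factor instead, and we do not prove that the two definitions agree.

The Heisenberg time is $t_H=D/\Sigma$, where $\Sigma$ is the standard deviation of the energy. Hopping alone contributes $t^2L/2$ to $\Sigma^2$, so $t_H\le2^L/t$.

**Theorem 2.** *Put $d=\lfloor\min\{L/153,\ 1/(16\kappa)\}\rfloor$. If $d\ge1$ and $8gd\ge4J$, then for every phase*

$$t_{\rm Th}\ \ge\ \frac1{8J}\Big(\frac{8gd}{J}\Big)^{d}.\tag{8}$$

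*Proof.* By Eq. (3), some site has $\|x_j\|\le3/L\le1/(51d)$. The Lemma gives $\|n_j(T)-n_j\|\le\rho^{-1}+\varepsilon T$. Therefore

$$\Phi_j(T)=1-\frac{1}{2D}\mathrm{Tr}\,(S_j(T)-S_j)^2\ \ge\ 1-2(\rho^{-1}+\varepsilon T)^2.\tag{9}$$

Since $\rho\ge4$, this exceeds $1/2$ for $T<1/(4\varepsilon)$. ∎

Fix any $\lambda>0$ and $V$. At $\alpha=1$, Eq. (8) gives $t_{\rm Th}\ge e^{cL\ln L}$. More generally, $t_{\rm Th}/t_H\to\infty$ whenever $\kappa L\le(\ln L)/12$.

The bound also survives the thermodynamic limit at fixed $\alpha$ close to one. There $\ln t_{\rm Th}$ is at least of order $(1-\alpha)^{-1/2}\ln[1/(1-\alpha)]$. The relaxation time thus diverges faster than any power of $1/(1-\alpha)$.

### C. Fidelity susceptibility

For a deformation $H+\beta O$, the fidelity susceptibility and its logarithmic average are

$$\chi_n=\sum_{m\ne n}\frac{|O_{mn}|^2}{\omega_{mn}^2},\qquad\zeta=\langle\langle\ln\chi_n\rangle\rangle,$$

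where $\omega_{mn}=E_m-E_n$. It has been argued that $e^\zeta$ can grow at most as the inverse square of the level spacing [17]. We prove the corresponding bound in terms of $D$, with no assumption on level statistics.

We also use the regularized AGP norm [18] and the weight at zero frequency,

$$\|\mathcal A_\mu\|^2=\frac1D\sum_{m,n}\frac{\omega_{mn}^2|O_{mn}|^2}{(\omega_{mn}^2+\mu^2)^2},\qquad M=\frac1D\sum_{\omega_{mn}=0}|O_{mn}|^2 .$$

**Theorem 3.** *(a) Let $H$ and $O$ be real symmetric $D\times D$ matrices, and suppose $H+\beta O$ has simple spectrum for some $\beta$. Then*

$$\int_{\mathbb R}\sum_n\sqrt{\chi_n(\beta)}\,d\beta\ \le\ \frac\pi2D(D-1),\tag{10}$$

*and the constant is optimal. If $\zeta$ is averaged over $\beta$ in an interval $I$ and over a window of at least $\vartheta D$ states, then $e^\zeta\le(\pi D/2\vartheta|I|)^2$.*

*(b) For the GAA chain, take $O=S_{L/2}$. Let $d\ge1$ be an integer with $\kappa\le1/(16d)$ and $\rho=8gd/J\ge4$. For every $L$ and every $\mu\ge12J\rho^{-d}$,*

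$$\mathbb E\Big[M+\int_0^\mu2\nu\,\|\mathcal A_\nu\|^2\,d\nu\Big]\ \ge\ \frac1{51d}.\tag{11}$$

The proof is in Appendix C.

Part (a) applies to both deformations used in Ref. [4]. For the extensive one, the average over $\beta$ is an average over $V$. After this average, the scaled susceptibility $e^\zeta/2^L$ is $O(2^L)$ everywhere in the phase diagram.

In part (b), at $\alpha=1$ and fixed $\lambda$, we may take $d\sim\ln(1/\mu)/\ln\ln(1/\mu)$. Consider any $L\to\infty$ limit of the phase-averaged spectral measure of $O$. Either it has an atom at zero, which is permanent memory, or

$$\limsup_{\mu\to0}\ \mu^2(\ln\mu)^2\,\|\mathcal A_\mu\|^2=\infty .$$

Indeed, if there were no atom and this quantity were bounded, the left side of Eq. (11) would be $O(1/\ln(1/\mu))$, which is too small. In the second case the trivial bound $\|\mathcal A_\mu\|^2\le1/(4\mu^2)$ is saturated up to logarithms along a sequence of $\mu$. The ordinary ergodic scaling $\|\mathcal A_\mu\|^2\sim1/\mu$, without memory, occurs at no $\lambda>0$.

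### D. Finite-size scaling

Fix $V$, and fix $s\le s_0$ so small that the GOE fraction of gaps below $s/D$ is less than $cs/2$. We define two finite-size critical disorders:

- $\lambda^*_{\rm gap}$ is the supremum of those $\lambda$ for which $\mathbb EG(s)/D<cs/2$.
- $\lambda^*_{\rm Th}$ is the supremum of those $\lambda$ for which $t_{\rm Th}\le t_H$ at some phase.

**Corollary.** *With $d\ge1$ as in Theorem 2,*

$$\lambda^*_{\rm Th}\le\frac{J}{8d}\Big(\frac{2^{L+3}J}{t}\Big)^{1/d}.\tag{12}$$

*If $\kappa L\le k_0$, then both $\lambda^*_{\rm Th}$ and $\lambda^*_{\rm gap}$ are $O(1/L)$.*

*Proof.* Equation (12) follows from Eq. (8) and $t_H\le2^L/t$. When $\kappa L\le k_0$, $d$ is at least proportional to $L$. If $L\lambda^*_{\rm gap}$ were unbounded, there would be a sequence obeying Eq. (5) and violating Eq. (7). ∎

This downward drift should not be read as an advance of the MBL phase. Full MBL, meaning a complete set of uniformly quasi-local integrals of motion, implies a logarithmic light cone [19]. On Fock space, this reads

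$$\|[n_y(T),c_x+c_x^\dagger]\|\le C(1+T)^ae^{-|x-y|/\ell},\tag{13}$$

with constants independent of $L$, $x$, $y$ and $T$.

**Proposition.** *For $0<\alpha<1$ and $t\le\lambda<(1+\alpha)t$, Eq. (13) fails for every $V$ and $\phi$.*

*Proof.* Theorem 1.1 of Ref. [20] concerns the one-particle GAA operator on $\mathbb Z$, with the unshifted potential. When the mobility edge $2(t-\lambda)/\alpha$ lies strictly between the ends of the spectrum, it states that the spectrum below the edge is purely absolutely continuous for every phase.

The diagonal elements of this operator come arbitrarily close to $-2\lambda/(1+\alpha)$ and to $2\lambda/(1-\alpha)$. For our range of $\lambda$ the edge lies strictly between these numbers, so absolutely continuous spectrum is present. This forces ballistic time-averaged spreading from some site [21].

On the other hand, Eq. (13) applied to the vacuum bounds the one-particle amplitude $|\langle y|e^{-iHT}|x\rangle|$. Choose centres $x\to\infty$ with $\|qx\|\to0$, and take $L=2x$. The bound then passes to the operator on $\mathbb Z$, where it allows only logarithmic spreading. This is a contradiction. ∎

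The Proposition is a direct consequence of Refs. [20,21], and the tension between a mobility edge and MBL is familiar [3]. We include it for the comparison it allows. The threshold for full MBL is at least $(1+\alpha)t$, a bound that increases with $\alpha$ and equals $1.7t$ at $\alpha=0.7$.

Now fix $t\le\lambda<2t$ and take $\alpha$ close enough to one. Over a range of sizes $L_0\le L\le k_0/\kappa$, the chain has an excess of small gaps over the GOE and satisfies $t_{\rm Th}>t_H$. Yet it is not fully localized.

## V. Conclusion

When $(1-\alpha)L^2$ is bounded, the interacting GAA chain loses level repulsion at every $\lambda\gg J/L$, and its Thouless time exceeds its Heisenberg time. This proves the vanishing of the finite-size critical disorder suggested in Ref. [4] and bounds its rate. The cause is a small number of frozen peaks, and the threshold for full MBL does not follow this collapse.

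Several questions remain open. Equation (6) is an inequality, because we do not exclude clustering within a sector. We therefore do not prove that the mean gap ratio tends to $2\ln2-1$. Our constants are far from optimal, so Theorems 1 and 2 give no numerical information at $\alpha=0.7$ and $L\le18$. Finally, we neither prove MBL at large $\lambda$ and fixed $\alpha<1$, nor exclude localization of typical eigenstates below $(1+\alpha)t$.

## Appendix A: Conserved occupation of a peak

**Equation (3).** Let $l$ be the integer nearest to $mq$. Since $q^2+q=1$, the product

$$(l-mq)(l+m+mq)=l^2+lm-m^2$$

is a nonzero integer. Its second factor is less than $3m$, which gives the first bound.

For the second, choose a Fibonacci number $F\in(L/2,L]$ and a convergent $l/F$ with $|q-l/F|<F^{-2}$. The points $x_1,\dots,x_F$ lie within $1/F$ of the respective points of an equally spaced grid. Every $x$ is therefore within $3/(2F)\le3/L$ of one of them.

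**Isolation of the peak.** Let $\mathcal B$ be the set of sites within distance $d$ of $j$. The hypotheses give $w_j\ge128gd^2$.

For $0<|m|\le d$, Eq. (3) gives $|\sin\pi x_{j+m}|\ge2\|x_{j+m}\|\ge\|mq\|$. The points $mq$ with $0\le m\le d$ are $1/(3d)$-separated on the circle. Hence

$$\sum_{i\in\mathcal B\setminus\{j\}}w_i\le4g\sum_{l\ge1}(3d/l)^2<60gd^2 .$$

So $W=\sum_{i\in\mathcal B}w_in_i$ is at most $60gd^2$ when $n_j=0$, and at least $128gd^2$ when $n_j=1$. The line $\mathrm{Re}\,E=94gd^2$ lies at distance greater than $\Gamma=32gd^2$ from its spectrum.

**The projector.** Let $K$ be the sum of the bonds inside $\mathcal B$. For complex $|z|\le\rho$ we have $\|zK\|\le2dJ\rho=\Gamma/2$. On the line, the resolvent $r_z$ of $W+zK$ therefore obeys

$$\|r_z\|\le2\|r_0\|\le2\big[\Gamma^2+(\mathrm{Im}\,E)^2\big]^{-1/2}.$$

Let $P(z)$ be the Riesz projector for the spectrum to the right of the line. It is analytic in $z$, and $P(0)=n_j$. The resolvent identity gives

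$$\|P(z)-n_j\|\le\frac1{2\pi}\int\|r_z\|\,\|zK\|\,\|r_0\|\,|dE|\le\frac12 .$$

Set $P_j=P(1)$. The Schwarz lemma gives the first bound in Eq. (4). Differentiating the contour integral gives $\|\partial_\phi P_j\|\le2\|\partial_\phi W\|/\Gamma$.

**Locality.** Write $P(z)=\sum_mz^mP^{(m)}$. The identities $[W+zK,P(z)]=0$ and $P(z)^2=P(z)$ give, for $m\ge1$,

$$[W,P^{(m)}]=-[K,P^{(m-1)}],\qquad P^{(m)}-n_jP^{(m)}-P^{(m)}n_j=\sum_{0<i<m}P^{(i)}P^{(m-i)} .$$

The second equation determines the blocks of $P^{(m)}$ that preserve $n_j$. The first determines the blocks that change $n_j$, because $[W,\cdot\,]$ is invertible on them.

Since $W$ is a sum of on-site terms, this map and its inverse preserve supports. A commutator with $K$ enlarges a support by at most one site on each side. By induction, $P^{(m)}$ is supported within distance $m$ of $j$.

Only the bonds leaving $\mathcal B$, of which there are at most two, contribute to $[H,P_j]$. Each such bond $K'$ commutes with $P^{(m)}$ for $m<d$. Thus $[K',P(z)]$ vanishes to order $d$ at $z=0$, and its norm is at most $J$ for $|z|\le\rho$. The Schwarz lemma gives $\|[K',P_j]\|\le J\rho^{-d}$, which completes the proof. ∎

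## Appendix B: Proof of Theorem 1

### 1. The limiting set of peaks

Take $x_j\in[-\frac12,\frac12)$ and put $y_j=Lx_j$. By Eq. (3), these points are $1/3$-separated, and every closed interval of length $6$ in $[-L/2,L/2]$ contains one of them.

The $1/3$-separated subsets of $\mathbb R$ form a compact space under local convergence. Pass to a subsequence along which $\kappa L\to k$ and $\{y_j\}$ converges in law to a random set $Y$. By Skorokhod's theorem we may couple the phases so that the convergence is almost sure.

Let $\delta=\mathrm{dist}(0,Y)$. A union bound gives $\Pr(\delta<x)\le2x$. So $\delta>0$ almost surely, and $\delta\ge1/4$ with probability at least $1/2$.

Shifting $\phi$ by $2\pi\tau/L$ preserves its law and replaces $h$ by

$$h(\tau)=\sum_jU_L(y_j+\tau)n_j+\frac1{gL^2}\sum_jK_j,\qquad U_L(y)=\frac1{(\kappa L)^2+L^2\sin^2(\pi y/L)} .$$

The last term of $h(\tau)$ has norm at most $J/(gL)\to0$. Away from $y=0$, $U_L$ and its derivatives converge to those of $U(y)=1/(k^2+\pi^2y^2)$. Also $|U_L^{(i)}(y)|\le C|y|^{-2-i}$ for $i\le2$ and $|y|\le3L/4$.

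We may therefore replace the quantities in Eqs. (6) and (7) by their averages over $\tau\in[0,b]$. By Fatou's lemma it suffices to bound these averages from below for a fixed realization, with $b\le\min(1,\delta/2)$. Below, $o(1)$ refers to $L\to\infty$ and is uniform in $\tau$.

### 2. Classical energy and velocity

Let $\sigma_y$, $y\in Y$, be independent fair variables in $\{0,1\}$, and define

$$e=\sum_y\sigma_yU(y),\qquad v=\sum_y\sigma_yU'(y).$$

The characteristic function of $(e,v)$ has modulus

$$\prod_y\Big|\cos\frac{\xi_1U(y)+\xi_2U'(y)}{2}\Big| .$$

Put $\Lambda=|\xi_1|^{1/2}+|\xi_2|^{1/3}$, and take the half-line on which $\xi_1U$ and $\xi_2U'$ have the same sign. For $\Lambda\ge k_0$ and $\Lambda\le|y|\le2\Lambda$ on that half-line, the explicit form of $U$ gives

$$1/400\le|\xi_1U(y)+\xi_2U'(y)|\le1 .$$

This interval contains at least $\Lambda/7-1$ points of $Y$. The characteristic function is thus bounded by $Ce^{-c\Lambda}$.

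It follows that $(e,v)$ has a smooth density $p(e,v)$, with marginal $p(e)$. Both densities and their derivatives are bounded in terms of $k_0$ alone.

### 3. Sectors

Fix $R\ge2$ with $\pm R\notin Y$, and put $d=\lfloor L/(51(R+1+k_0))\rfloor$. For large $L$, the Lemma applies to every site with $|y_j|<R$, throughout $\tau\in[0,b]$. By Eq. (3), two such sites are more than $L/(6R)>2d$ apart. Their projectors therefore commute.

Let $P_\sigma$ be the joint spectral projectors, labelled by $\sigma=(\sigma_y)_{|y|<R}$. Put $\hat h=\sum_\sigma P_\sigma hP_\sigma$. Removing the off-diagonal blocks for one $P_j$ at a time gives

$$\|h-\hat h\|\le\sum_j\|[h,P_j]\|=o(1/D),\tag{B1}$$

because $\rho\to\infty$ and $d$ is proportional to $L$. By Weyl's inequality, the ordered spectra of $h$ and $\hat h$ agree to $o(1/D)$.

By Rellich's theorem [22], the eigenvalues of $\hat h$ in sector $\sigma$ form analytic branches $e_{\sigma,m}(\tau)$. They have analytic normalized eigenvectors $\psi\in\mathrm{ran}\,P_\sigma$. Differentiate $e_{\sigma,m}=\langle\psi|h|\psi\rangle$ and use $(1-P_\sigma)\psi'=P_\sigma'\psi$. This gives

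$$|e_{\sigma,m}'-\langle\psi|h'|\psi\rangle|\le2\|P'_\sigma\|\,\|h-\hat h\|=o(1),$$

since the Lemma gives $\|P_\sigma'\|=O(1)$.

At the selected peaks, $\langle\psi|n_j|\psi\rangle=\sigma_j+O(1/\rho)$. All other sites together contribute $O(R^{-2})$ to $h'$. Hence, for large $L$,

$$|e'_{\sigma,m}(\tau)-v_\sigma|\le\frac\gamma2,\qquad v_\sigma=\sum_{|y|<R}\sigma_yU'(y),\qquad\gamma=C_0(b+R^{-2}).\tag{B2}$$

Here $C_0$ depends only on a lower bound for $\delta$. We choose it so that also $|v-v_\sigma|\le\gamma/2$. All speeds are bounded by a constant $C_1$ of the same kind.

Finally, the empirical distribution of the $D$ pairs $(e_{\sigma,m}(0),v_\sigma)$ converges to the law of $(e,v_\sigma)$. To see this, consider the moments $D^{-1}\mathrm{Tr}(P_\sigma\hat h^n)$. Up to $o(1)$, we may replace $P_j$ by $n_j$ and $\hat h$ by the bounded operator $\sum_jU_L(y_j)n_j$.

Sites with $|y_j|>R'$ contribute $O(1/R')$ to that operator. At half filling, any fixed number of occupations become independent and fair as $L\to\infty$. The moments therefore converge. In particular, the density of states converges to $p(e)$.

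### 4. Part (a)

Let $f_b(e,s)$ be the minimum of $f$ over the square of half-side $2C_1b$ centred at $(e,s)$, and put $F_b(e)=\int f_b(e,s)\,ds$. Replacing $f$ by $f_b$ absorbs both the error (B1) and the motion of the first argument of $f$.

Take two branches with initial data $(e,v_\sigma)$ and $(\tilde e,v_{\tilde\sigma})$, and put $u=v_\sigma-v_{\tilde\sigma}$. Suppose that

$$0<(\tilde e-e)\,\mathrm{sgn}\,u<(|u|-\gamma)b,\tag{B3}$$

with a margin independent of $L$.

By Eq. (B2), the difference of the two branches is monotone, has speed at most $|u|+\gamma$, and changes sign inside $[0,b]$. For large $L$, $D$ times this difference sweeps the whole $s$-support of $f$. The pair therefore contributes at least $F_b(e)/[D(|u|+\gamma)]$ to $\int_0^bf\,d\tau$.

Let $Z(\tau)$ be the normalized sum in Eq. (6). Sum over pairs, use the convergence in Step 3, and let the margin tend to zero. We obtain

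$$\liminf_L\frac1b\int_0^bZ\,d\tau\ \ge\ \Big\langle\frac{F_b(e)\,\mathbf 1_{\rm(B3)}}{b\,(|u|+\gamma)}\Big\rangle,$$

where the average is over two independent copies of $(\sigma_y)$.

Now let $R\to\infty$. By Fatou's lemma, $v_\sigma$ may be replaced by $v$ and $\gamma$ by $C_0b$. Condition (B3) confines $\tilde e$ to an interval of length $(|u|-\gamma)b$ adjacent to $e$.

Finally let $b\to0$. Since $p(e,v)$ is continuous, Fatou's lemma bounds the lower limit from below by

$$\int f(e,s)\,p(e,v)\,p(e,\tilde v)\,dv\,d\tilde v\,de\,ds=\iint f(e,s)\,p(e)^2\,de\,ds .$$

Averaging over $Y$ proves Eq. (6).

### 5. Part (b)

Work on the event $\delta\ge1/4$. All constants in this step depend only on $k_0$.

The density $p(e,v)$ is uniformly Lipschitz and supported in a fixed box. It is therefore at least a constant $c_1>0$ on some square of fixed half-side $4r$, centred at a point $(e_0,v_0)$. Fix $b$ and $R$ so that $\gamma\le r$.

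Let $A_1\le A_2\le\cdots$ be the ordered levels from all sectors with $v_\sigma>v_0+r$. Let $B_1\le B_2\le\cdots$ be those from all sectors with $v_\sigma<v_0-r$. These functions of $\tau$ are Lipschitz, and almost everywhere

$$v_0+r/2\le A_i'\le C_1,\qquad -C_1\le B_l'\le v_0-r/2 .$$

By Step 3 and the lower bound on $p$, at least $c_2D^2$ pairs satisfy $rb/4<B_l(0)-A_i(0)<3rb/4$ when $L$ is large.

To deal with possible clusters, we spread the levels out. Define

$$\tilde A_1=A_1,\qquad\tilde A_i=\max\{A_i,\ \tilde A_{i-1}+s/D\},$$

and define $\tilde B_l$ in the same way. Each new sequence is $s/D$-separated and obeys the same derivative bounds. No level has moved by more than $s$.

For $s\le rb/8$, each of the $c_2D^2$ differences $\tilde A_i-\tilde B_l$ passes through the whole interval $[0,s/D)$. It spends a time at least $s/(2C_1D)$ there. If $X(\tau)$ counts the pairs whose difference lies in that interval, then

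$$\int_0^bX(\tau)\,d\tau\ \ge\ \frac{c_2\,sD}{2C_1}.\tag{B4}$$

Let $\hat G$ count the small gaps of $\hat h$. We claim that $X\le5\hat G(2s)$. Because the sequences are separated, the pairs counted by $X$ are disjoint. Each pair in which neither level was moved supplies its own gap below $s/D$, so there are at most $\hat G(s)$ of these.

It remains to count moved levels. Suppose $A_i$ was not moved, and $A_{i+1},\dots,A_{i+n}$ form a maximal run of moved levels. Then $A_{i+n}-A_i<ns/D$, so more than half of these $n$ gaps are below $2s/D$. Each such gap supplies its own gap of the full spectrum below $2s/D$.

Thus at most $2\hat G(2s)$ of the $A_i$ were moved, and the same holds for the $B_l$. This proves the claim.

By Eq. (B1), $\hat G(2s)\le G(3s)$ for large $L$. Equation (B4) and $\Pr(\delta\ge1/4)\ge1/2$ now give Eq. (7) along the subsequence. The constants do not depend on the subsequence, so Eq. (7) holds along the whole sequence. ∎

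## Appendix C: Proof of Theorem 3

**Part (a).** We combine Crofton's formula with a degree bound, a strategy used in Ref. [23] for the central path of a linear program.

The discriminant of $H_\beta=H+\beta O$ is a nonzero polynomial, so the spectrum is simple for all but finitely many $\beta$. Choose real analytic orthonormal eigenvectors $\psi_n(\beta)$ [22]. Outside that finite set, $\|\psi_n'\|^2=\chi_n$. The left side of Eq. (10) is therefore the total length of the curves $\psi_n$ on the unit sphere.

By Crofton's formula, this length is $\pi$ times the mean total number of zeros of the functions $\langle\eta|\psi_n(\beta)\rangle$, where $\eta$ is a uniformly random real unit vector. The Vandermonde formula gives

$$\det[\eta,H_\beta\eta,\dots,H_\beta^{D-1}\eta]=\pm\prod_n\langle\eta|\psi_n\rangle\prod_{m<n}(E_n-E_m).$$

For almost every $\eta$, the left side is a nonzero polynomial in $\beta$ of degree at most $D(D-1)/2$. All factors on the right are analytic, so their orders of vanishing add. This proves Eq. (10). The bound on $e^\zeta$ follows from Jensen's inequality.

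For optimality, take $O$ diagonal with distinct entries, and let $H$ be a generic diagonal matrix plus a small generic perturbation. There are $D(D-1)/2$ narrowly avoided crossings. At each of them, two eigenvectors turn through an angle approaching $\pi/2$. The bound is attained in the limit.

The simplicity hypothesis holds generically for Eq. (1). The functions $w_j(\phi)$ have distinct poles, so the potential energy alone has simple spectrum for all but finitely many $\phi$. For those phases, the discriminant of $H$ is a nonzero polynomial in $\lambda$.

**Part (b).** Integration over $\nu$ shows that the bracket in Eq. (11) equals

$$\frac1D\sum_{m,n}\frac{\mu^2|O_{mn}|^2}{\omega_{mn}^2+\mu^2}=\mu\int_0^\infty e^{-\mu T}\,\Phi_{L/2}(T)\,dT\ \ge\ 0 .$$

With probability $2/(51d)$, the Lemma applies at the site $L/2$. Equation (9) then bounds this expression from below by $1-4\rho^{-2}-8\varepsilon^2/\mu^2$. This exceeds $1/2$, since $\rho\ge4$ and $\varepsilon\le\mu/6$. ∎
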